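\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\title[Relations for Diagonal Harmonics]{Relations for Diagonal Harmonic Polynomials of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

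\begin{document}

\begin{abstract}
Let $\Delta_n$ be the Vandermonde determinant and let $E_a=\sum_i y_i\partial_{x_i}^a$. By a theorem of Haiman, the polynomials $E_\lambda\Delta_n$ span the space $A_n$ of diagonally alternating harmonic polynomials. We find all the relations among them. The ideal of relations is generated, under multiplication and an explicit second order differential operator, by $\lfloor n/2\rfloor$ elements, none of which can be omitted. One is a power of $E_1$. Each of the others is the sum of $E_{a_1}\cdots E_{a_l}$ over all compositions of a prescribed size and length. We also give generators of this ideal in closed form, and we find all the relations for the whole space of diagonal harmonics. These results are the case $m=n+1$ of a presentation of the associated graded ring of the finite dimensional Cherednik module $\cL_{m/n}$, for all coprime $m$ and $n$. The proof regards the dual space as the sections of a Cohen--Macaulay sheaf on commuting nilpotent matrices, and tests regularity on hyperbolas that degenerate to a node.
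\end{abstract}

\maketitle

\section{Introduction}

Diagonal harmonics connect Macdonald polynomials with Hilbert schemes and with the homology of torus knots. They form the space
$$H_n=\Big\{P\in\C[x_1,\dots,x_n,y_1,\dots,y_n]:\ \sum_i\partial_{x_i}^a\partial_{y_i}^bP=0\text{ whenever }a+b>0\Big\}.$$
Let $A_n\subset H_n$ be the part that alternates under the diagonal action of $\mathfrak S_n$. Haiman~\cite{Haim} proved that $\dim H_n=(n+1)^{n-1}$ and that $\dim A_n$ is the Catalan number $C_n$. His operator theorem says that $H_n$ is generated from $\Delta_n=\det\|x_i^{j-1}/(j-1)!\|$ by the commuting operators
$$\partial_{x_1},\dots,\partial_{x_n}\qquad\text{and}\qquad E_a=\sum_{i=1}^n y_i\partial_{x_i}^a\quad(a\ge1).$$
It follows that $A_n$ is spanned by the polynomials $E_\lambda\Delta_n=E_{\lambda_1}\cdots E_{\lambda_l}\Delta_n$.

This gives generators, and leaves the problem of finding the relations. Bergeron and Chen~\cite{BC} studied the span $A_n^{k,l}$ of the $E_\lambda\Delta_n$ with $|\lambda|=k$ and $\ell(\lambda)=l$. For $k<n$ they found a basis with one element for each partition, so there are no relations in that range. They observed that their control of leading terms is lost when $k\ge n$. Here we determine the relations for all $k$ and $l$.

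Put $S=\C[u_1,u_2,\dots]$ and let $\Ann_n=\{g\in S: g(E_1,E_2,\dots)\Delta_n=0\}$. For $\delta=\binom n2$, consider
\begin{equation}\label{eq:D}
D=\frac12\sum_{a,b\ge1}(a+b)\,u_{a+b-1}\,\partial_{u_a}\partial_{u_b}-\delta\,\partial_{u_1},
\qquad
\rho_{k,l}=\frac1{l!}\sum_{a_1+\cdots+a_l=k}u_{a_1}\cdots u_{a_l}.
\end{equation}
On $A_n$, the operator $D$ corresponds to $-\sum_i x_i\partial_{y_i}$. Our main result for alternants (Theorem~\ref{thm:An}) is that $\Ann_n$ is the smallest $D$-stable ideal that contains $u_1^{\delta+1}$ and the elements $\rho_{k,l}$ with
\begin{equation}\label{eq:list}
k=an-\binom{a+1}2+1,\qquad l=\frac{a(a+3)}2,\qquad 1\le a\le\lfloor n/2\rfloor-1 .
\end{equation}
None of these $\lfloor n/2\rfloor$ elements is redundant (Theorem~\ref{thm:min}). Generators of $\Ann_n$ as an ordinary ideal are given by certain coefficients of one explicit series. The relations for all of $H_n$ come from those for $A_n$ by applying $n$ derivations (Theorem~\ref{thm:Hn}).

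We prove these statements for every pair of coprime integers $m,n$ (Theorems~\ref{thm:main} and~\ref{thm:full}). The space $H_n$ is then replaced by the associated graded ring of the rational Cherednik module $\cL_{m/n}$, and the relations are read from the semigroup generated by $m$ and $n$. The invariant part of this ring is the perverse-graded cohomology ring of the compactified Jacobian of $x^m=y^n$, as conjectured by Oblomkov and Yun~\cite{OY} and proved by Ma~\cite{Ma}.

Bases of the diagonal coinvariants and of their alternants were constructed by Carlsson and Oblomkov~\cite{CO} and by Jiang~\cite{Ji}. Garsia and Zabrocki~\cite{GZ} studied the $\mathfrak{sl}_2$-strings in $A_n$. Gorsky and Mellit~\cite{GM} showed that the $E_a$ are, up to transposition, the tautological operators on the homology of the $(n,n+1)$ torus knot. The presentation in~\cite{OY} defines its ideal by a saturation, and the description in~\cite{Ma} amounts to passing to an initial ideal. Neither lists generators. The recent preprint~\cite{MD} also gives a presentation of the cohomology ring of the compactified Jacobian, in its Theorem~6.13. We have not been able to consult that statement, so it may overlap with Theorem~\ref{thm:main}.

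Several ingredients come from elsewhere. The operator $D$ is the one found by Polishchuk~\cite{Po1,Po2} for cycles on Jacobians, and the $\rho_{k,l}$ are the relations that Herbaut~\cite{He} and van der Geer and Kouvidakis~\cite{GK} attach to a linear series on a curve. Our contribution is that these relations are complete for the rings above. The sheaf we use is the associated graded of a cuspidal $\mathcal D$-module. It was studied by Ma~\cite{Ma}, following Calaque, Enriquez and Etingof~\cite{CEE}.

Section~\ref{sec:rings} recalls the rings and Section~\ref{sec:curves} interprets their duals as functions on plane curves. The relations are introduced in Section~\ref{sec:rel}. Section~\ref{sec:sheaf} constructs the sheaf, Section~\ref{sec:complete} proves completeness, and Section~\ref{sec:harm} returns to diagonal harmonics.

\section{Rational Catalan rings}\label{sec:rings}

We begin by recalling the rings whose relations we want. Fix coprime positive integers $m,n$, and put $\delta=(m-1)(n-1)/2$. List the semigroup $\Gamma$ generated by $m$ and $n$ as
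$$0=\gamma_0<\gamma_1<\gamma_2<\cdots .$$
The nonnegative integers outside $\Gamma$ are the {\sl gaps}. There are $\delta$ of them, and $i\in\Gamma$ if and only if $2\delta-1-i\notin\Gamma$. The number $d_l=\gamma_l-l$ counts the gaps below $\gamma_l$. It increases weakly with $l$, and $d_l=\delta$ for $l\ge\delta$.

\begin{definition}
A pair $(k,l)$ of nonnegative integers is {\sl forbidden} if $k>d_l$.
\end{definition}

\begin{example}\label{ex:gamma}
For the pair $n,n+1$ we have $\delta=\binom n2$. If $l=\binom{b+1}2+r$ with $0\le r\le b\le n-1$, then $\gamma_l=bn+r$.
\end{example}

We give $u_k$ {\sl weight} $k$ and {\sl degree} $1$. An element of weight $k$ and degree $l$ has {\sl bidegree} $(k,l)$ and {\sl excess} $k-l$. Let $\fm=(u_1,u_2,\dots)$ and
$$u(z)=\sum_{k\ge1}u_kz^k,\qquad\text{so that}\qquad \exp(s\,u(z))=\sum_{k,l}\rho_{k,l}z^ks^l .$$
Let $K\subset S$ be the ideal which expresses that $\exp(mz\,u(z))$ and $\exp(nz\,u(z))$ are polynomials in $z$ of degrees at most $m$ and $n$.

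Let $T=S[t_1,\dots,t_n]$, where $t_i$ has bidegree $(1,0)$. Let $\chi(t)$ be the polynomial part of $t^m\exp(m\,u(1/t)/t)$. The ideal $\widetilde K\subset T$ is generated by $K$, the elements $\chi(t_i)$, and the coefficients of
$$\exp(nz\,u(z))-\prod_{i=1}^n(1-zt_i).$$
We use the following known facts.

\begin{theorem}[{\cite{FGS}, \cite{BEG}, \cite[Section 2 and Theorem 4.3]{Go}}]\label{thm:known}
The ring $S/K$ has dimension $\frac1{m+n}\binom{m+n}n$. The ring $T/\widetilde K$ is the Cherednik module $\cL_{m/n}$. It has dimension $m^{n-1}$, and it is the quotient of the polynomial functions on $\mathfrak h=\{\sum t_i=0\}$ by an ideal stable under the Dunkl operators of parameter $m/n$. Its $\mathfrak S_n$-invariants are $S/K$.
\end{theorem}

\begin{definition}
Let $I=I_{m,n}\subset S$ and $J=J_{m,n}\subset T$ be the ideals spanned by the forms of lowest degree of the elements of $K$ and of $\widetilde K$.
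\end{definition}

Thus $S/I=\gr_\fm(S/K)$ and $T/J=\gr_\fm\cL_{m/n}$. Both $K$ and $\widetilde K$ are homogeneous for weight plus degree, so $I$ and $J$ are bigraded. We have $I_{m,n}=I_{n,m}$ and $(T/J)^{\mathfrak S_n}=S/I$.

\section{The operator $D$ and functions on plane curves}\label{sec:curves}

From now on $D$ is the operator~\eqref{eq:D} with $\delta=(m-1)(n-1)/2$. This section shows that $D$ preserves $I$ and explains what this means for the dual space.

\begin{definition}
A {\sl $D$-ideal} is a bigraded ideal of $S$ that is stable under $D$ and contains $u_1^{\delta+1}$.
\end{definition}

\begin{lemma}\label{lem:I}
The ideal $I$ is a $D$-ideal, and it contains $\rho_{k,l}$ for every forbidden $(k,l)$.
\end{lemma}

\begin{proof}
Modulo $K$, the series $\exp(\gamma z\,u(z))$ is a polynomial of degree at most $\gamma$ for every $\gamma\in\Gamma$. Let $(k,l)$ be forbidden and put $w=k+l>\gamma_l$. Then $\sum_j\gamma_i^{\,j}\rho_{w-j,j}\in K$ for $0\le i\le l$. The divided difference of these $l+1$ elements is $\rho_{k,l}$ plus terms of higher degree. Hence $\rho_{k,l}\in I$. In particular $I$ contains $u_1^{\delta+1}$, and it contains $u_k$ for $k\ge\min(m,n)$.

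For the stability we may assume $n\ge2$. The operator $D$ preserves the ideal $(u_n,u_{n+1},\dots)$, so we may work with $u_1,\dots,u_{n-1}$. These are the basic invariants on $\mathfrak h$, through
$$u_k=-\frac{t_1^{k+1}+\cdots+t_n^{k+1}}{n(k+1)} .$$
For $k\ge n$ this formula gives an element of $\fm^2$. By Theorem~\ref{thm:known}, the ideal defining $S/K$ is stable under the Dunkl Laplacian. On invariants, this operator is
$$\Lambda=\Delta_{\mathfrak h}-\frac{2m}n\sum_{i<j}\frac{\partial_{t_i}-\partial_{t_j}}{t_i-t_j}
=\sum_{a,b}(du_a,du_b)\,\partial_{u_a}\partial_{u_b}+\sum_a\Lambda(u_a)\,\partial_{u_a}.$$
Here $(du_a,du_b)\equiv-\frac{a+b}n u_{a+b-1}$ modulo $\fm^2$. Also $\Lambda(u_1)=2\delta/n$, and $\Lambda(u_a)\in\fm$ for $a>1$. So $\Lambda$ equals $-\frac2nD$ plus terms that do not lower the degree. Taking lowest forms gives $DI\subset I$.
\end{proof}

We identify the graded dual of $S$ with $\C[c_1,c_2,\dots]$ by $\langle g,F\rangle=g(\partial_c)F|_{c=0}$, and we write
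$$V=V_{m,n}=I^\perp .$$
A point $c$ is viewed as the curve $y=f(x)=\sum_k c_kx^k$. Then $\langle\exp(\sum c_ku_k),F\rangle=F(f)$. Put $\one=(1,1,\dots)$. If $F$ has bidegree $(k,l)$, then
\begin{equation}\label{eq:one}
\langle\rho_{k,l},F\rangle=F(\one).
\end{equation}

For a formal curve $\phi=(x(t),y(t))$ through the origin with $x'(0)\ne0$, define
$$\widehat F(\phi)=x'(0)^\delta\,F(y\circ x^{-1}).$$
A change of parameter $\tau$ multiplies $\widehat F$ by $\tau'(0)^\delta$. When $\widehat F$ is a polynomial in the coefficients of $\phi$, it is an invariant jet differential in the sense of Demailly~\cite{De}. For polynomials $g,h$ without constant term, let
$$\psi_{g,h}(x,y)=\big(x+h(y),\ y+g(x+h(y))\big).$$
This is an automorphism of the plane.

\begin{lemma}\label{lem:aut}
Let $I'$ be a $D$-ideal and $W=I'^\perp$. The space $\widehat W=\{\widehat F:F\in W\}$ consists of polynomials. It is stable under composition with $(x,y)\mapsto(y,x)$ and with every $\psi_{g,h}^{\pm1}$. These compositions depend polynomially on $g$ and $h$.
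\end{lemma}

\begin{proof}
The transpose of $u_k$ is $\partial_{c_k}$, so $W$ is stable under the translations $f\mapsto f+g$. These correspond to $(x,y)\mapsto(x,y+g(x))$. The transpose of $D$ is
$$D^*=\sum_k\big([x^k]\,ff'\big)\,\partial_{c_k}-\delta c_1 .$$
It preserves the excess and raises the degree. Since $u_1^{\delta+1}\in I'$, the part of $W$ of given excess is finite dimensional. Hence $D^*$ is locally nilpotent on $W$.

To first order, the map $(x,y)\mapsto(x+\epsilon y,y)$ changes $f$ to $f-\epsilon ff'$ and multiplies $x'(0)$ by $1+\epsilon c_1$. Therefore it acts on $\widehat W$ as $\exp(-\epsilon D^*)$. The two kinds of transvection generate $SL_2$. Since $W$ is bigraded, $\widehat W$ is also stable under $y\mapsto-y$, and hence under the exchange of $x$ and $y$. Conjugating the translations by this exchange gives the maps $(x,y)\mapsto(x+h(y),y)$. Finally, the denominator of $\widehat F$ is a power of $x'(0)$, and by the exchange it is also a power of $y'(0)$.
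\end{proof}

\section{Definition and some properties of the hyperbola relations}\label{sec:rel}

We now give two candidates for $I$. The first has few generators but uses $D$. The second has generators in closed form.

\begin{definition}
Suppose $\gamma_l+1\notin\Gamma$. We call $(d_l+1,l)$ the {\sl corner} attached to $\gamma_l$. Let $I^D$ be the smallest $D$-ideal that contains $\rho_{k,l}$ for each corner $(k,l)$ with $0<\gamma_l<\delta$.
\end{definition}

\begin{lemma}\label{lem:move}
Let $I'$ be a $D$-ideal, and suppose $\rho_{k,l}\in I'$.

{\rm(a)} If $k\ge l\ge1$, then $\rho_{k+1,l}$ and $\rho_{k,l-1}$ lie in $I'$.

{\rm(b)} If $k,l\le\delta$, then $\rho_{\delta-l,\delta-k}$ lies in $I'$.
\end{lemma}

\begin{proof}
(a) The ideal $I'$ is stable under
$$D_1=[D,u_2]=\sum_b(b+2)u_{b+1}\partial_{u_b},\qquad
D_2=\tfrac12[D,D_1]=\sum_{a,b}(a+b+1)u_{a+b}\partial_{u_a}\partial_{u_b}.$$
Write $\Theta=z\partial_z+s\partial_s$. On the series $\exp(s\,u(z))$, the operator $D_1$ acts as $z^{-1}\Theta-2su_1$, and $D_2$ acts as $2z^{-1}D-s(\Theta-2\delta)$. Put $w=k+l+1$, $p=\rho_{k,l-1}$ and $q=\rho_{k+1,l}$. The coefficients of $z^ks^l$ give
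$$D_1\rho_{k,l}=wq-2u_1p,\qquad D_2\rho_{k,l}=2Dq-(w-2-2\delta)p .$$
So in $S/I'$ we have
\begin{equation}\label{eq:eigen}
4u_1Dq=w(w-2-2\delta)\,q,\qquad 4Du_1p=w(w-2-2\delta)\,p .
\end{equation}

The commutator $[D,u_1]$ acts as weight plus degree minus $\delta$. Thus the part of $S/I'$ of excess $k+1-l>0$ is a finite dimensional $\mathfrak{sl}_2$-module. Take an irreducible summand, and let $w_0$ be the weight plus the degree of its lowest vector. Then $0<w_0\le\delta$. On this summand, in the bidegrees of $q$ and $p$ respectively, $4u_1D$ and $4Du_1$ act by
$$(w-w_0)(w+w_0-2-2\delta)=w(w-2-2\delta)+w_0(2\delta+2-w_0).$$
The last term is not zero. So~\eqref{eq:eigen} forces $p=q=0$ in $S/I'$.

(b) By Lemma~\ref{lem:aut}, $F\mapsto c_1^\delta F(f^{-1})$ is an involution of $I'^\perp$. It exchanges the bidegrees $(k,l)$ and $(\delta-l,\delta-k)$. The inverse of $x/(1-x)$ is $x/(1+x)$, so the involution changes $F(\one)$ only by a sign. Now use~\eqref{eq:one}.
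\end{proof}

\begin{proposition}\label{prop:all}
The ideal $I^D$ contains $\rho_{k,l}$ for every forbidden $(k,l)$.
\end{proposition}

\begin{proof}
If $(k,l)$ is the corner attached to $\gamma$, the symmetry of $\Gamma$ shows that $(\delta-l,\delta-k)$ is the corner attached to $2\delta-2-\gamma$. One of $\gamma$ and $2\delta-2-\gamma$ is less than $\delta$. The corner attached to $0$ gives $\rho_{1,0}=0$. So, by Lemma~\ref{lem:move}(b), $I^D$ contains the elements attached to all corners.

Let $(k,l)$ be forbidden. We may assume $k\ge l\ge1$, since otherwise $\rho_{k,l}=0$. If $k>\delta$, start from $\rho_{k,k}=u_1^k/k!$ and apply Lemma~\ref{lem:move}(a). If $k\le\delta$, let $j\ge l$ be maximal with $d_j=d_l$. Then $\gamma_j+1$ is a gap, and so are all the numbers $\gamma_j+1-\gamma_i$ with $i\le j$. Hence $d_j\ge j$. Start from the corner $(d_j+1,j)$ and apply Lemma~\ref{lem:move}(a).
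\end{proof}

For the second candidate we use the curves
$$\phi_{s,z}(t)=\Big(t,\ \frac{szt}{1-zt}\Big).$$
The curve $\phi_{s,z}$ is the hyperbola $xy=\alpha x+\beta y$ with $\alpha=-s$ and $\beta=1/z$. Its coefficients are $c_k=sz^k$.

\begin{definition}\label{def:Omega}
Let $h_1,h_2,\dots$ be indeterminates. Put
$$\kappa_k=\frac1k\,[y^{k-1}]\left(\frac{z(s+y)}{1+z(s+y)(h_1+h_2y+h_3y^2+\cdots)}\right)^{k}$$
and
$$\Omega=(1+h_1sz)^\delta\exp\Big(\sum_{k\ge1}\kappa_ku_k\Big),$$
expanded as power series in $z$. The {\sl forbidden coefficients} of such a series are the coefficients of the monomials $z^ks^lh_1^{\mu_1}h_2^{\mu_2}\cdots$ with $(k,l)$ forbidden. Let $I^\Omega$ be the ideal generated by the forbidden coefficients of $\Omega$.
\end{definition}

These coefficients are bihomogeneous. Those that involve no $h_i$ are the forbidden $\rho_{k,l}$.

\begin{lemma}\label{lem:Omega}
A polynomial $F$ lies in $(I^\Omega)^\perp$ if and only if, for all $g$ and $h$, the series $\widehat F(\psi_{g,h}\circ\phi_{s,z})$ has no term $z^ks^l$ with $(k,l)$ forbidden. Moreover $I^\Omega\subset I^D\subset I$.
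\end{lemma}

\begin{proof}
Let $h(y)=\sum h_iy^i$. The curve $\psi_{0,h}\circ\phi_{s,z}$ has the equation $x=h(y)+y/(z(s+y))$, and $x'(0)=1+h_1sz$. By Lagrange inversion it is the graph of $\sum\kappa_kx^k$. Hence
$$\widehat F(\psi_{g,h}\circ\phi_{s,z})=\Big\langle\exp\Big(\sum g_ku_k\Big)\,\Omega,\ F\Big\rangle,\qquad g=\sum g_kx^k .$$
This proves the first statement. If $F\in(I^D)^\perp$, then Lemma~\ref{lem:aut} gives $\widehat F\circ\psi_{g,h}=\widehat F_1$ with $F_1\in(I^D)^\perp$. The series $\widehat F_1(\phi_{s,z})=\sum\langle\rho_{k,l},F_1\rangle z^ks^l$ has no forbidden term, by Proposition~\ref{prop:all}. So $I^\Omega\subset I^D$. The other inclusion is Lemma~\ref{lem:I}.
\end{proof}

\section{Commuting nilpotent matrices}\label{sec:sheaf}

The aim here is to realize $V$ and $J^\perp$ as spaces of sections that are determined in codimension one. Assume $m\ge2$. Let $G=SL_m$ act on $U=\C[t]/(t^m)$, let $\fg=\mathfrak{sl}_m$, and let $N$ be multiplication by $t$.

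Let $\cC$ be the reduced variety of pairs $(X,Y)$ of commuting nilpotent endomorphisms of $U$. It is irreducible of dimension $m^2-1$, by a theorem of Baranovsky~\cite{Ba}. On the open set $\cC^\circ$ where $X$ is regular, we have $Y=f(X)=\sum_{k<m}c_kX^k$. So $c_1,\dots,c_{m-1}$ are invariant functions on $\cC^\circ$.

We view an element of the graded dual of $T$ as a linear map $\Phi:\C[t_1,\dots,t_n]\to\C[c]$ that vanishes in large weight, and we extend it $\C[c]$-linearly. Call $\Phi$ {\sl admissible} if its values lie in $\C[c_1,\dots,c_{m-1}]$ and it kills the ideal generated by the $t_i^m$ and the power sums $\sum_it_i^k$, $k\ge1$. An admissible $\Phi$ is a multilinear form on $U^n$, by $(v_1,\dots,v_n)\mapsto\Phi(v_1(t_1)\cdots v_n(t_n))$. Every element of $J^\perp$ is admissible.

The next proposition is close to results of Ma~\cite{Ma}. We prove it in the form that we need.

\begin{proposition}\label{prop:sheaf}
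There is a $G$-equivariant Cohen--Macaulay sheaf $\cG$ with support $\cC$, which is a line bundle on $\cC^\circ$ and is trivialized along the points $(N,f(N))$. These data depend only on $n$ modulo $m$, and they have the following properties.

{\rm(a)} Restriction to the points $(N,f(N))$ is a bijection $\sigma_\Phi\leftrightarrow\Phi$ between invariant sections of $\cG\otimes(U^*)^{\otimes n}$ over $\cC^\circ$ and admissible maps.

{\rm(b)} The section $\sigma_\Phi$ extends to $\cC$ if and only if $\Phi\in J^\perp$.
\end{proposition}

\begin{proof}
Let $\mathbb O\subset\fg$ be the regular nilpotent orbit. Take the equivariant local system of rank one on $\mathbb O$ on which the center of $G$ acts as it does on $U^{\otimes n}$. Let $\cN$ be its minimal extension, a $\mathcal D$-module on $\fg$.

\smallskip\noindent{\sl Step 1: restriction to $\fg_{\rm reg}$.}
The center acts on $\cN$ by a faithful character, since $m$ and $n$ are coprime. For a nilpotent matrix that is not regular, the identity component of the stabilizer contains a nontrivial central element. So no nonzero equivariant $\mathcal D$-module with this central character is supported on the non-regular nilpotent matrices. Applying this to local cohomology gives
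$$H^0(\fg,\cN)=H^0(\fg_{\rm reg},\cN).$$
This is Lusztig's cleanness property in the present case.

\smallskip\noindent{\sl Step 2: the invariants.}
The equation $\det(1-zX)=\exp(mz\,u(z))$ defines a smooth map from $\fg_{\rm reg}$ to $\mathcal S=\operatorname{Spec}\C[u_1,\dots,u_{m-1}]$, whose zero fiber is $\mathbb O$. The companion matrices form a section. Along this section, $U$ becomes $\mathcal O_{\mathcal S}[t]/(\chi(t))$. The module $\cN$ becomes the module $\mathcal B$ of delta functions at $0$, which is the graded dual of $\C[u_1,\dots,u_{m-1}]$.

Invariant sections over $\fg_{\rm reg}$ are the same as sections over $\mathcal S$ fixed by the group scheme of centralizers. Over an infinitesimal neighborhood of $0$, that group scheme is the product of the center and a smooth connected group. Its Lie algebra is spanned by the matrices $X^k-\frac1m\tr X^k$. The center acts trivially on $\cN\otimes(U^*)^{\otimes n}$. The Lie algebra acts trivially on $\mathcal B$, because it acts through vector fields that vanish. It acts on $U^{\otimes n}$ through the elements $\sum_it_i^k-\frac nm\tr X^k$. The vanishing of these elements says that $\prod(1-zt_i)=\exp(nz\,u(z))$. So the coinvariants of $U^{\otimes n}$ are $T/\widetilde K$, and
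\begin{equation}\label{eq:inv}
\big(H^0(\fg,\cN)\otimes(U^*)^{\otimes n}\big)^G=\cL_{m/n}^{\,*}
\end{equation}
as modules over $\mathcal O_{\mathcal S}$.

\smallskip\noindent{\sl Step 3: the filtration.}
The local system has finite monodromy, so $\cN$ is a direct summand of the filtered $\mathcal D$-module of a pure Hodge module. Let $\cG$ be the associated graded module for the Hodge filtration, which is $G$-stable. By Saito's theorem~\cite[Lemme 5.1.13]{Sa}, $\cG$ is a Cohen--Macaulay module of dimension $m^2-1$ on $T^*\fg=\fg\times\fg$.

On the support of $\cG$, the matrix $X$ is nilpotent, and $[X,Y]=0$ by equivariance. Every irreducible representation of $G$ with our central character occurs in $U^{\otimes n'}$ for some $n'\equiv n$. So, by~\eqref{eq:inv}, the isotypic components of $\cG$ are finite dimensional. The invariants $\tr Y^k$ raise the grading, and therefore they act locally nilpotently. It follows that the support is $\cC$. As $\cG$ is Cohen--Macaulay, it embeds in its restriction to $\cC^\circ$. Consequently the filtration on $H^0(\fg,\cN)$ is the one induced from $\fg_{\rm reg}$.

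On $\fg_{\rm reg}$ the orbit $\mathbb O$ is smooth and closed, with ideal generated by $\fm$. There, after a shift, the $p$th step of the Hodge filtration is the subsheaf killed by $\fm^{p+1}$. Thus $\cG$ restricts to a line bundle on the conormal bundle $\cC^\circ$, and hence is a sheaf on the reduced variety $\cC$. Along the points $(N,f(N))$ it is $\gr\mathcal B=\C[c_1,\dots,c_{m-1}]$. The stabilizer of $N$ fixes these points, and its Lie algebra acts on $U^{\otimes n}$ by the power sums. This proves (a).

Under~\eqref{eq:inv}, the $p$th step of the filtration is $(\cL_{m/n}/\fm^{p+1}\cL_{m/n})^*$. Taking invariants is exact. So the invariant global sections of $\cG\otimes(U^*)^{\otimes n}$ are the leading terms of the functionals on $\cL_{m/n}$, and these form $J^\perp$. Here the symbol of $\partial/\partial u_k$ is $-mc_k$. A common rescaling of the $c_k$ preserves $J^\perp$, so (b) follows.
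\end{proof}

The symmetric admissible maps are those of the form $q\mapsto q(0)F$ with $F\in\C[c_1,\dots,c_{m-1}]$. We write $\sigma_F=F\sigma_1$ for the corresponding section. Since $(T/J)^{\mathfrak S_n}=S/I$, we obtain
\begin{equation}\label{eq:ext}
\sigma_F\text{ extends to }\cC\quad\Longleftrightarrow\quad F\in V .
\end{equation}

For a list of cells $L=[(p_1,q_1),\dots,(p_m,q_m)]$, put
$$\omega_L=\det\big\|\,[x^{i-1}]\,x^{p_j}f(x)^{q_j}\big\|_{1\le i,j\le m}\in\C[c].$$

\begin{corollary}\label{cor:mult}
For every list $L$ of $m$ cells, $\omega_LV_{m,n}\subset V_{m,n+m}$.
\end{corollary}

\begin{proof}
Let $F\in V_{m,n}$. View $\sigma_F$ as a form of degree $n$ in $v\in U$. At $(N,f(N))$ its value is $v(0)^nF$. Multiply it by the invariant $\det(X^{p_1}Y^{q_1}v,\dots,X^{p_m}Y^{q_m}v)$, whose value at $(N,f(N))$ is $v(0)^m\omega_L$. Then apply~\eqref{eq:ext} to the pair $m,n+m$.
\end{proof}

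\begin{example}\label{ex:hook}
For $0\le a<m$, let $\omega^{(m)}_a$ be the determinant attached to the hook
$$[(0,0),(1,0),\dots,(m-a-1,0),(0,1),\dots,(0,a)].$$
It has degree $\binom{a+1}2$, and its weight plus its degree is $am$. At $f=x/(1-x)$ it becomes $\det\big\|\binom{m-a-2+i}{j-1}\big\|_{1\le i,j\le a}$. Hence $\omega^{(m)}_a(\one)=1$.
\end{example}

We can now show that the bounds $d_l$ are sharp. The count in the proof is the one behind McDuff's decomposition of an ellipsoid into balls~\cite{Mc}.

\begin{lemma}\label{lem:sharp}
For all coprime $m,n$ and all $l\ge0$, there is a bihomogeneous $F_l\in V_{m,n}$ of degree at most $l$ and weight at least $d_l$, with $F_l(\one)=1$.
\end{lemma}

\begin{proof}
We use induction on $m+n$. If $\min(m,n)=1$, take $F_l=1$. Otherwise we may assume $2\le m<n$ and $l\le\delta$. Put $n'=n-m$, and use primes for the data of the pair $m,n'$.

Let $a\ge0$ be minimal with $\gamma_l\le an+n'$. Since $\gamma_l\le2\delta$, we have $a<m$. The elements of $\Gamma$ are written uniquely as $bn'+em$ with $0\le b<m$ and $e\ge b$. Those of $\Gamma'+am$ are written in the same way with $e\ge a$. If $\gamma_l=bn'+em$, then $\gamma_l\le en$, so $a\le e$. Hence $\gamma_l=\gamma'_j+am$ for some $j$.

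The elements of $\Gamma$ outside $\Gamma'+am$ have $b\le e<a$. There are $\binom{a+1}2$ of them, and they are at most $(a-1)n<\gamma_l$. The elements of $\Gamma'+am$ outside $\Gamma$ have $b>e\ge a$, so they are at least $an+n'\ge\gamma_l$. Therefore
$$l=j+\binom{a+1}2,\qquad d_l=d'_j+am-\binom{a+1}2 .$$
By Corollary~\ref{cor:mult} and Example~\ref{ex:hook}, we may take $F_l=\omega_a^{(m)}F'_j$.
\end{proof}

The last lemma of this section says that it is enough to test regularity at nodes.

\begin{lemma}\label{lem:node}
There are finitely many points $\xi=(X_0+h_0(Y_0),Y_0)$ of $\cC$ with the following properties. Each has a cyclic vector, $X_0Y_0=0$, and $h_0(y)$ is $y$ or $y^2$. A section of $\cG$ over $\cC^\circ$ that is regular at these points extends to $\cC$.
\end{lemma}

\begin{proof}
Consider the pairs in which $X$ has Jordan type $\lambda$. The reductive part of the centralizer of $X$ in $\mathfrak{gl}_m$ has rank $\ell(\lambda)$. So the nilpotent elements of the centralizer form an irreducible subvariety of codimension $\ell(\lambda)$. Hence these pairs form an irreducible variety of dimension $m^2-\ell(\lambda)$. The divisors outside $\cC^\circ$ therefore correspond to $\lambda=(m-b,b)$ with $1\le b\le m/2$. Since $\cG$ is Cohen--Macaulay, a section extends if it is regular at one point of each of these divisors.

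For $b=\lfloor m/2\rfloor$, take $\xi=(N^2,N)$, with $X_0=0$ and $h_0=y^2$. For $b<\lfloor m/2\rfloor$, let $X_0,Y_0$ be multiplication by $x,y$ on
$$\C[x,y]/(xy,\ x^{b+1}-y^{m-b-1}),$$
and take $h_0=y$. This algebra has dimension $m$. The cokernel of $x+y$ has dimension $2$, and $(x+y)^{m-b-1}\ne0=(x+y)^{m-b}$. So $X_0+Y_0$ has type $(m-b,b)$.
\end{proof}

\section{Completeness of the relations}\label{sec:complete}

We now have everything needed to show that no other relations exist.

\begin{theorem}\label{thm:main}
For all coprime $m$ and $n$, we have $I=I^D=I^\Omega$.
\end{theorem}

\begin{proof}
If $m=1$, all three ideals equal $\fm$. Assume $m\ge2$ and let $F\in(I^\Omega)^\perp$. By Lemma~\ref{lem:Omega}, it is enough to prove that $F\in V$. Since $u_k=\rho_{k,1}\in I^\Omega$ for $k\ge m$, the polynomial $F$ involves only $c_1,\dots,c_{m-1}$. So $\widehat F(\phi)$ depends only on $\phi$ modulo $t^m$. The same holds for the elements of $V$.

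\smallskip\noindent{\sl Step 1: an identity on hyperbolas.}
Let $g$ and $h$ vary over the polynomials of degree at most $m$ without constant term. By Lemma~\ref{lem:Omega},
$$\widehat F(\psi_{g,h}\circ\phi_{s,z})=\sum_{l\le k\le d_l}r_{k,l}(g,h)\,z^ks^l,$$
where the $r_{k,l}$ are polynomials. The bound $l\le k$ holds because $s$ occurs in $\phi_{s,z}$ only through $sz$. The sum is finite because $d_l\le\delta$.

Let $F_l\in V$ be as in Lemma~\ref{lem:sharp}, of bidegree $(k',l')$. Then $\widehat F_l(\phi_{s,z})=z^{k'}s^{l'}$. With $\alpha=-s$ and $\beta=1/z$, we get
$$z^ks^l=(-\alpha)^{l-l'}\beta^{k'-k}\,\widehat F_l(\phi_{s,z}),$$
and both exponents are nonnegative when $k\le d_l$. So there are polynomials $q_l$ such that
\begin{equation}\label{eq:key}
\widehat F(\psi_{g,h}\circ\phi)=\sum_{l=0}^{\delta}q_l(g,h,\alpha,\beta)\,\widehat F_l(\phi)
\end{equation}
for $\phi=\phi_{s,z}$.

\smallskip\noindent{\sl Step 2: degenerate hyperbolas.}
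Let $\Sigma$ be the variety of triples $(\phi,\alpha,\beta)$ in which $\phi=(x(t),y(t))$ is taken modulo $t^m$ and
$$\phi(0)=0,\qquad\phi'(0)\ne0,\qquad xy\equiv\alpha x+\beta y\pmod{t^m}.$$
Where $x'(0)\ne0$, we can change the parameter so that $\phi=(t,\sum c_kt^k)$. The equations then read $c_k=\beta^{m-1-k}c_{m-1}$ and $\alpha=-\beta c_1$. So this open set is irreducible, and its points with $\beta\ne0$ are the reparametrized curves $\phi_{s,z}$. By symmetry the open set $y'(0)\ne0$ is irreducible as well, and the two sets meet. Hence $\Sigma$ is irreducible.

Both sides of~\eqref{eq:key} transform in the same way under a change of parameter. The right side is a polynomial, by Lemma~\ref{lem:aut}. So~\eqref{eq:key} holds at every point of $\Sigma$ where its left side is defined.

\smallskip\noindent{\sl Step 3: matrices near a node lie on a hyperbola.}
Let $\xi=(X_0+h_0(Y_0),Y_0)$ be one of the points of Lemma~\ref{lem:node}, with cyclic vector $v$. Near $\xi$ the vector $v$ remains cyclic, and the spaces $XU+YU$ form a vector bundle of rank $m-1$. Put $(X',Y')=\psi_{g,h}^{-1}(X,Y)$, that is,
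$$Y'=Y-g(X),\qquad X'=X-h(Y').$$
Consider the equation
\begin{equation}\label{eq:conic}
(X'Y'-\alpha X'-\beta Y')\,v=0
\end{equation}
in the unknowns $(g,h,\alpha,\beta)$, with values in that bundle. At $\xi$ it has the solution $(0,h_0,0,0)$. There, the derivatives with respect to $\alpha$, $\beta$, the coefficient of $y^k$ in $h$, and the coefficient of $x^k$ in $g$ are
$$-X_0v,\qquad-Y_0v,\qquad-Y_0^{k+1}v,\qquad-X_0^{k+1}v+Y_0h_0'(Y_0)h_0(Y_0)^kv .$$
Because $X_0Y_0=0$, these vectors span the fiber $X_0U+Y_0U$. So the scheme of solutions is smooth over $\cC$ at this point. Hence, on an \'etale neighborhood $\cC'$ of $\xi$, there are regular functions $g,h,\alpha,\beta$ that satisfy~\eqref{eq:conic}. As $v$ is cyclic, $X'Y'=\alpha X'+\beta Y'$ on $\cC'$.

\smallskip\noindent{\sl Step 4: regularity.}
At a point of $\cC'$ above $\cC^\circ$, we have $Y=f(X)$ and $\C[X]\cong\C[t]/(t^m)$. So $\phi=\psi_{g,h}^{-1}\circ(t,f(t))$ gives a point $(\phi,\alpha,\beta)$ of $\Sigma$. Equation~\eqref{eq:key} becomes
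$$F(f)=\sum_lq_l(g,h,\alpha,\beta)\,\big(\widehat F_l\circ\psi_{g,h}^{-1}\big)(t,f(t)).$$
Let $B_1,B_2,\dots$ be a basis of $V$. By Lemmas~\ref{lem:I} and~\ref{lem:aut}, each $\widehat F_l\circ\psi_{g,h}^{-1}$ is a combination of the $\widehat B_i$ with coefficients that are polynomial in $g$ and $h$. Therefore $F=\sum r_iB_i$ above $\cC^\circ$, where the $r_i$ are regular on $\cC'$.

By~\eqref{eq:ext}, each $\sigma_{B_i}$ is a global section. So $\sigma_F=\sum r_i\sigma_{B_i}$ is regular on $\cC'$. By faithful flatness it is regular at $\xi$. Lemma~\ref{lem:node} shows that $\sigma_F$ extends to $\cC$, and~\eqref{eq:ext} gives $F\in V$.
\end{proof}

To pass from $I$ to $J$ we use the commuting derivations of $T$ given by
$$\theta_i=\sum_{k\ge1}t_i^k\,\partial_{u_k},\qquad 1\le i\le n.$$

\begin{theorem}\label{thm:full}
The ideal $J$ is the smallest ideal of $T$ that is stable under $\theta_1,\dots,\theta_n$ and contains $I$ and the power sums $\sum_it_i^k$, $k\ge1$. It is generated by the power sums and the forbidden coefficients of the series
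$$\Omega\cdot\prod_{i=1}^n\Big(\sum_{k\ge1}\kappa_kt_i^k\Big)^{q_i},\qquad q_1,\dots,q_n\ge0 .$$
\end{theorem}

\begin{proof}
Let $J'$ be the smallest such ideal. It contains $u_k$ for $k\ge m$, and also $t_i^m=\theta_iu_m$. This settles the case $m=1$, so assume $m\ge2$. The transpose of $\theta_i$ sends $\Phi$ to the map $q\mapsto\Phi(f(t_i)q)$. Hence $\Phi\in J'^\perp$ if and only if $\Phi$ is admissible and all the polynomials
$$F_{p,q}=\Phi\Big(\prod_it_i^{p_i}f(t_i)^{q_i}\Big)$$
lie in $V$.

Let $\Phi$ be admissible and let $v\in U$. Then
\begin{equation}\label{eq:contract}
\sigma_\Phi(X^{p_1}Y^{q_1}v,\dots,X^{p_n}Y^{q_n}v)=\sigma_{F_{p,q}}(v,\dots,v).
\end{equation}
Indeed, both sides are invariant. At $(N,f(N))$ both equal $v(0)^nF_{p,q}$, because $\prod_iv(t_i)\equiv v(0)^n$ modulo the power sums.

If $\sigma_\Phi$ extends to $\cC$, then~\eqref{eq:contract} and~\eqref{eq:ext} give $F_{p,q}\in V$. Conversely, suppose that all $F_{p,q}$ lie in $V$. Near a point $\xi$ of Lemma~\ref{lem:node} with cyclic vector $v$, the vectors $X^pY^qv$ span $U$. So~\eqref{eq:contract} shows that $\sigma_\Phi$ is regular at $\xi$, and hence on $\cC$. By Proposition~\ref{prop:sheaf}(b) we conclude that $J'=J$.

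The last statement follows from Theorem~\ref{thm:main}, since $\theta_i\Omega=(\sum_k\kappa_kt_i^k)\,\Omega$.
\end{proof}

\section{Relations on the space of diagonal harmonics}\label{sec:harm}

We specialize to the pair $n,n+1$ with $n\ge2$, so that $\delta=\binom n2$. By Example~\ref{ex:gamma}, the elements $\gamma>0$ of $\Gamma$ that are followed by a gap are the numbers $a(n+1)$ with $1\le a\le n-2$. Such a number is less than $\delta$ exactly when $a\le n/2-1$. Its corner is the pair $(k,l)$ in~\eqref{eq:list}. We write $R_a=\rho_{k,l}$ for this pair.

\begin{theorem}\label{thm:An}
The ideal $\Ann_n$ is the smallest $D$-stable ideal that contains
$$u_1^{\delta+1},\ R_1,\ \dots,\ R_{\lfloor n/2\rfloor-1}.$$
As an ideal, it is generated by the forbidden coefficients of $\Omega$.
\end{theorem}

\begin{proof}
We have $\exp(\sum c_kE_k)=\prod_i\exp(y_if(\partial_{x_i}))$. So the coefficient of $\prod_ix_i^{p_i}y_i^{q_i}/(p_i!\,q_i!)$ in $\exp(\sum c_kE_k)\Delta_n$ is $\omega_L$, where $L=[(p_1,q_1),\dots,(p_n,q_n)]$. Hence these determinants span $\Ann_n^\perp$. Corollary~\ref{cor:mult}, applied to $1\in V_{n,1}$, puts them in $V_{n,n+1}$. By Haiman's theorems and Theorem~\ref{thm:known}, both $\Ann_n^\perp$ and $V_{n,n+1}$ have dimension $C_n$. So $\Ann_n=I_{n,n+1}$, and Theorem~\ref{thm:main} applies.
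\end{proof}

\begin{example}
For $n=3$ the only generator is $u_1^4$. Lemma~\ref{lem:move} produces $u_1u_2$, $u_2^2$ and the $u_k$ with $k\ge3$. The quotient has the basis $1,u_1,u_2,u_1^2,u_1^3$. Up to scalars, the next lists are
$$\begin{array}{ll}
n=4:& u_1^7,\quad 2u_1u_3+u_2^2;\\
n=5:& u_1^{11},\quad u_1u_4+u_2u_3;\\
n=6:& u_1^{16},\quad 2u_1u_5+2u_2u_4+u_3^2,\quad \rho_{10,5}.
\end{array}$$
\end{example}

\begin{theorem}\label{thm:Hn}
The kernel of the surjection
$$T\longrightarrow H_n,\qquad g\longmapsto g(\partial_{x_1},\dots,\partial_{x_n};E_1,E_2,\dots)\Delta_n,$$
is $J_{n+1,n}$. Thus it is the smallest ideal that is stable under the $\theta_i$ and contains $\Ann_n$ and the power sums. Its generators are those of Theorem~\ref{thm:full}.
\end{theorem}

\begin{proof}
The kernel contains $\Ann_n$ and the power sums. Since $[\partial_{y_i},E_k]=\partial_{x_i}^k$ and $\partial_{y_i}\Delta_n=0$, the map takes $\theta_i$ to $\partial_{y_i}$. So the kernel is stable under $\theta_i$. By Theorem~\ref{thm:full} it contains $J_{n+1,n}$. Both ideals have codimension $(n+1)^{n-1}$.
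\end{proof}

It remains to show that the list in Theorem~\ref{thm:An} cannot be shortened. We use a reducible plane curve.

\begin{lemma}\label{lem:curve}
Let $1\le a\le n/2-1$. Write $n+1-a=(a+1)e-r$ with $e\ge3$ and $0\le r\le2a$. Let $m_0,m_1,\dots$ be the list consisting of $n-e$, then $r$ copies of $e$, then $2a-r$ copies of $e+1$, and then $\binom{e-1}2-1$ copies of $2$. Then
\begin{equation}\label{eq:sums}
m_0\ge a,\qquad\sum_i\binom{m_i}2=\binom n2,\qquad(a-1)m_0+m_1+\cdots+m_{2a}=a(n+1)+1 .
\end{equation}
Moreover, there is a plane curve $C$ of degree $n+1$, whose components all have degree at least $a$, with distinct points $P_i$ of multiplicity at least $m_i$.
\end{lemma}

\begin{proof}
The numbers $e$ and $r$ exist because $n+1-a\ge a+3$. Substituting $n=(a+1)e-r+a-1$ gives~\eqref{eq:sums}.

Let $B$ be a general rational curve of degree $e$ in the $(x,\eta)$-plane. It has $\binom{e-1}2$ nodes. Take general polynomials $q_0(x),q_1(x)$ of degrees $a-1,a$. The graph of $q_1/q_0$ meets $B$ in $ae\ge2a$ smooth points with distinct abscissas. Let $x_1,\dots,x_r$ be among these abscissas, and let $x_{r+1},\dots,x_{2a}$ be general. Choose $p_0,p_1$ of degrees at most $a,a+1$ with $q_0p_1-q_1p_0=\prod_i(x-x_i)$.

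The formula $\eta=(q_1y-p_1)/(q_0y-p_0)$ defines a de Jonqui\`eres transformation $(x,y)\mapsto(x,\eta)$ of degree $a+1$. It has a base point of multiplicity $a$ at $P_0=[0:1:0]$, and simple base points at $P_i=(x_i,p_0(x_i)/q_0(x_i))$ for $1\le i\le2a$. It contracts the irreducible curve $C_1=\{q_0y=p_0\}$ to a point outside $B$. It also contracts the lines $x=x_i$, to points that lie on $B$ exactly for $i\le r$.

Hence the strict transform $C_2$ of $B$ is irreducible of degree $(a+1)e-r$. It has multiplicity $ae-r$ at $P_0$, multiplicity $e-1$ at $P_1,\dots,P_r$, and multiplicity $e$ at $P_{r+1},\dots,P_{2a}$. It also keeps the nodes of $B$. The curve $C_1$ has degree $a$, has multiplicity $a-1$ at $P_0$, and passes through $P_1,\dots,P_{2a}$. Take $C=C_1\cup C_2$.
\end{proof}

\begin{theorem}\label{thm:min}
None of the $\lfloor n/2\rfloor$ generators in Theorem~\ref{thm:An} can be omitted.
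\end{theorem}

\begin{proof}
The ideal $(u_2,u_3,\dots)$ is $D$-stable and contains all the $R_a$, but it does not contain $u_1^{\delta+1}$. Now fix $a$, and take the $m_i$ from Lemma~\ref{lem:curve}. Let $W$ be the span of the products $\prod_iF_i$ with $F_i\in V_{m_i,m_i+1}$ bihomogeneous. Since $\sum\binom{m_i}2=\delta$, the Leibniz rule shows that $W^\perp$ is a $D$-ideal.

By Example~\ref{ex:hook} and~\eqref{eq:sums}, the element
$$\omega^{(m_0)}_{a-1}\prod_{i=1}^{2a}\omega_1^{(m_i)}\in W$$
has the same bidegree as $R_a$ and takes the value $1$ at $\one$. So $R_a\notin W^\perp$, by~\eqref{eq:one}.

We claim that $R_b\in W^\perp$ for $b<a$. If not, some product $\prod F_i$ has the bidegree of $R_b$ and does not vanish at $\one$. Let $F_i$ have bidegree $(k_i,l_i)$. This pair is not forbidden for $m_i,m_i+1$, so $l_i\le k_i\le\binom{m_i}2$. Write $l_i=\binom{b_i+1}2+r_i$ with $0\le r_i\le b_i$. By Example~\ref{ex:gamma}, $k_i+l_i\le b_im_i+r_i$.

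We now look for a curve of degree $b$ that has multiplicity at least $b_i$ at $P_i$, and vanishes to $r_i$ further orders along one branch of $C$ at $P_i$. These are $\sum l_i=b(b+3)/2$ linear conditions, so such a curve exists. It has no component in common with $C$, because $b<a$. B\'ezout's theorem gives
$$b(n+1)+1=\sum_i(k_i+l_i)\le\sum_i(b_im_i+r_i)\le b(n+1).$$
This contradiction proves the claim.

The excess of $R_b$ is $b(n-2-b)+1$, which increases strictly for $b\le n/2-1$. Add to $W^\perp$ all elements whose excess is greater than that of $R_a$. The result is a $D$-ideal that contains every $R_b$ with $b\ne a$ and does not contain $R_a$.
\end{proof}

The same elements occur as relations between cycles on Jacobians, and this has the following consequence.

\begin{corollary}
Let $C$ be a smooth complex plane curve of degree $n+1$. Let $\mathcal T$ be the tautological ring of its Jacobian modulo algebraic equivalence, with complex coefficients. Then $\mathcal T$ is a quotient of $S/\Ann_n$. In particular $\dim\mathcal T\le C_n$.
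\end{corollary}

\begin{proof}
The ring $\mathcal T$ is generated by the components $p_k$ of codimension $k$ of the Fourier transform of $[C]$. Map $u_k$ to $k!\,p_k$. The genus of $C$ is $\delta$, so the kernel contains $u_1^{\delta+1}$. It is $D$-stable by~\cite{Po1,Po2}. By~\cite{GK}, a base point free linear series of dimension $l$ and degree $d$ puts $\rho_{k,l}$ in the kernel whenever $k+l>d$. The curves of degree $a$ cut out such a series, with $l=a(a+3)/2$ and $d=a(n+1)$. So the kernel contains every $R_a$, and Theorem~\ref{thm:An} applies.
\end{proof}

\begin{remark}
In general the forbidden $\rho_{k,l}$ do not generate $I$ as an ideal. Take $(m,n)=(4,13)$ and $F=c_1^7(c_1c_3-c_2^2)^2$. After the substitution $c_k\mapsto c_k+sz^k$, the coefficient of $s^l$ in $F$ has degree at most $\min(3l,l+4)\le d_l$ in $z$, for $l\le9$, and it vanishes for $l>9$. So $F$ is orthogonal to the ideal that these elements generate. But $c_1^{18}F(f^{-1})=c_1^{-1}(c_1c_3-c_2^2)^2$ is not a polynomial, so $F\notin V$ by Lemma~\ref{lem:aut}.
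\end{remark}

\begin{remark}
Theorem~\ref{thm:An} describes every $A_n^{k,l}$ as an explicit quotient of the space spanned by the partitions of $k$ into $l$ parts. It does not select a basis of that quotient. Also, Theorem~\ref{thm:min} concerns generation under $D$ and multiplication. The forbidden coefficients of $\Omega$ are not a minimal set of generators for the ideal.
\end{remark}

\begin{thebibliography}{XX}

\bibitem{Ba} {\sc V. Baranovsky}, {\em The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001), 3--8.

\bibitem{BEG} {\sc Yu. Berest, P. Etingof and V. Ginzburg}, {\em Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003), no. 19, 1053--1088.

\bibitem{BC} {\sc N. Bergeron and Z. Chen}, {\em Bases for diagonally alternating harmonic polynomials of low degree}, arXiv:0905.0377.

\bibitem{CEE} {\sc D. Calaque, B. Enriquez and P. Etingof}, {\em Universal KZB equations: the elliptic case}, Progr. Math. 269, Birkh\"auser (2009), 165--266.

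\bibitem{CO} {\sc E. Carlsson and A. Oblomkov}, {\em Affine Schubert calculus and double coinvariants}, arXiv:1801.09033.

\bibitem{De} {\sc J.-P. Demailly}, {\em Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 285--360.

\bibitem{FGS} {\sc B. Fantechi, L. G\"ottsche and D. van Straten}, {\em Euler number of the compactified Jacobian and multiplicity of rational curves}, J. Algebraic Geom. 8 (1999), 115--133.

\bibitem{GZ} {\sc A. Garsia and M. Zabrocki}, {\em A basis for the diagonal harmonic alternants}, arXiv:2204.01812.

\bibitem{GK} {\sc G. van der Geer and A. Kouvidakis}, {\em Cycle relations on Jacobian varieties}, Compos. Math. 143 (2007), 900--908.

\bibitem{Go} {\sc E. Gorsky}, {\em Arc spaces and DAHA representations}, Selecta Math. 19 (2013), 125--140; arXiv:1110.1674.

\bibitem{GM} {\sc E. Gorsky and A. Mellit}, {\em Tautological classes for $(n,n+1)$ torus knots}, arXiv:2601.16877.

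\bibitem{Haim} {\sc M. Haiman}, {\em Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002), 371--407.

\bibitem{He} {\sc F. Herbaut}, {\em Algebraic cycles on the Jacobian of a curve with a $g^r_d$}, arXiv:math/0606140.

\bibitem{Ji} {\sc Y. Jiang}, {\em A basis of the alternating diagonal coinvariants}, preprint (2025).

\bibitem{Ma} {\sc X. Ma}, {\em From Cherednik algebras to torus knot homology via cuspidal $D$-modules}, arXiv:2407.00971.

\bibitem{Mc} {\sc D. McDuff}, {\em The Hofer conjecture on embedding symplectic ellipsoids}, J. Differential Geom. 88 (2011), 519--532.

\bibitem{MD} {\em Multiplicative decomposition theorem via deformation quantizations}, preprint, arXiv:2612.10076.

\bibitem{OY} {\sc A. Oblomkov and Z. Yun}, {\em The cohomology ring of certain compactified Jacobians}, arXiv:1710.05391.

\bibitem{Po1} {\sc A. Polishchuk}, {\em Universal algebraic equivalences between tautological cycles on Jacobians of curves}, Math. Z. 251 (2005), 875--897.

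\bibitem{Po2} {\sc A. Polishchuk}, {\em Lie symmetries of the Chow group of a Jacobian and the tautological subring}, J. Algebraic Geom. 16 (2007), 459--476.

\bibitem{Sa} {\sc M. Saito}, {\em Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988), 849--995.

\end{thebibliography}
\end{document}
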